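\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Long Random Walks Have No Dominant Knotoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement of an open curve is commonly described by the knotoid seen in the largest share of its projections, or by the knot obtained in the largest share of its closures. In simulations of random walks a single type takes most of the directions. We prove that this fails for long walks, and we find the rate. For an isotropic walk with $n$ steps the most frequent knotoid, and the most frequent virtual closure, take the share $\exp(-(\sqrt2+o(1))\sqrt{\log n})$. The most frequent classical closure takes the share $\exp(-(1+o(1))\sqrt{\log n})$. The proof combines parity in knotoids with the cover time of Brownian motion on the sphere and the projective plane.
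\end{abstract}
\maketitle

\section{Introduction}
A knotoid \cite{Tu} is a diagram of an open arc, considered up to Reidemeister moves that stay away from its two ends. Almost every projection of an open curve in space is such a diagram, and G\"ug\"umc\"u and Kauffman \cite{GK1} proposed to measure the entanglement of the curve by the collection of its knotoids. In applications one keeps the \textit{dominant} knotoid, the one that occurs for the largest share of directions \cite{GDBS}, or the dominant virtual closure \cite{ATD1}. Earlier, Millett, Dobay and Stasiak \cite{MDS} had joined both ends of the curve to a distant point and kept the most frequent knot.

These methods rest on the expectation that one type does dominate. For random walks, the basic model of a polymer, simulations support it \cite{MDS,MS}. At $300$ steps the dominant knot takes on average $94\%$ of the closures \cite{PC}. Curves without a majority type are called \textit{weakly knotted} in \cite{ATD1,ATD2}, and among unconfined walks they were found to be rare. We know of no earlier theorem on this question. The known proofs that long random polygons are knotted, such as \cite{DPS}, produce small local knots, which look the same from almost every direction.

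We show that dominance is lost as the length grows. For a class of walks that includes the equilateral and the Gaussian walk, the largest share of directions is, in probability,
$$
e^{-(\sqrt2+o(1))\sqrt{\log n}}\ \text{ for knotoids and virtual closures},\qquad e^{-(1+o(1))\sqrt{\log n}}\ \text{ for knots}.
$$
Thus almost all long walks are weakly knotted, although the decay is slower than any power of $n$. G\"ug\"umc\"u and Kauffman stress in \cite{GK2} that the virtual closure keeps information which the classical closures lose. For random walks this difference is measured by the exponent $\sqrt2$.

Section \ref{sec:basics} contains the definitions and the standard facts on random walks. In Section \ref{sec:parity} we compare two projections by their odd writhes, and two closures by their Casson invariants. The starting point is the observation \cite{GK1,GK2} that the loop at an odd crossing encloses an endpoint. We show that the difference of the invariants is a quadratic polynomial in the orders of consecutive steps, to which an inequality of Razborov and Viola \cite{RV} applies.

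In Section \ref{sec:loops} we find the loops that give this polynomial many quadratic terms, and we obtain the upper bounds. In Section \ref{sec:cover} we obtain matching lower bounds from the cover time theorem of Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}. The closest probabilistic work is that of Adelman, Burdzy and Pemantle \cite{ABP} on the exceptional directions that Brownian motion avoids, where the scale $\sqrt{\log}$ already appears.

The main result, Theorem \ref{thm:main}, is stated and proved in Section \ref{sec:main}. It is an asymptotic statement about walks with independent steps. We do not treat self-avoiding walks, nor the conjectures on bracket polynomials in \cite{GK2}.

\section{Knotoids and random walks}\label{sec:basics}
\subsection{Basics on knotoids of open curves}
Let $C\subset\R^3$ be an embedded polygonal arc with tail $p$ and head $q$. For almost every $v\in S^2$ the projection of $C$ along $v$, viewed from the side of $v$, is a knotoid diagram. We call such a direction \textit{generic} and denote the planar knotoid by $K_v$. It determines a knotoid in $S^2$. It also determines the \textit{virtual closure} $\overline v(K_v)$, in which the ends are joined by an arc with only virtual crossings.

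The \textit{closure} $\kappa_v$ is the knot formed by $C$ and the two rays from $p$ and $q$ in the direction $v$, joined far away. It is the overpass closure of $K_v$. It is also the closure of \cite{MDS} with a sphere of infinite radius, as used in \cite{ATD1}.

\begin{definition}\normalfont
Let $\mu$ be the area measure on $S^2$ with total mass $1$. The \textit{largest share} of a measurable function $f$ on $S^2$ with finitely many values is
$$\sh(f)=\max_a\ \mu\{v: f(v)=a\}.$$
\end{definition}

We treat projections and closures together, using the following notation.
$$
\begin{array}{lccc}
 & \ell_v & M & b\\[2pt]
\text{projection case:} & \text{the line }\R v & \R P^2 & 1\\
\text{closure case:} & \text{the ray }\R_{\ge0}v & S^2 & 1/2
\end{array}
$$
The space of directions $M$ carries the angular distance $d$ and has area $2\pi/b$. A direction $v$ is \textit{blocked at $p$} if $p+\ell_v$ meets $C\setminus\{p\}$, and similarly at $q$. The directions that one edge blocks at one endpoint lie on a great circle.

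\begin{lemma}\label{lem:walls}
On a connected open set of directions that are blocked at neither endpoint, $K_v$ (in the projection case) or $\kappa_v$ (in the closure case) is the same for all generic $v$.
\end{lemma}
\begin{proof}
Join two generic directions by a path in the set. In the closure case the moving rays never hit $C$ or each other, so they give an isotopy. In the projection case no other point of $C$ is ever projected onto the tail or the head. After a small perturbation the diagram therefore changes by planar isotopies and Reidemeister moves away from its ends. This is the line isotopy of \cite{GK1}.
\end{proof}

\subsection{Basics on random walks}
\begin{definition}\normalfont
An \textit{isotropic walk} is a sequence $X_k=\xi_1+\dots+\xi_k$, $X_0=0$, whose steps are independent with a common rotation invariant law on $\R^3$, such that $\EE|\xi_1|^t<\infty$ for all $t\ge-1$. We write $C_n$ for the polygon $X_0X_1\cdots X_n$.
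\end{definition}
Almost surely no four vertices are coplanar, so $C_n$ is embedded, and any fixed direction is generic. We scale the walk so that $\EE|\xi_1|^2=3$. In estimates, $c$ and $C$ denote positive constants that depend only on the law of the steps. The closed ball of radius $r$ about $x$ is $B(x,r)$. \textit{With high probability} means with probability tending to $1$.

The characteristic function of a step is bounded by $\EE|\xi_1|^{-1}/|t|$, so its fourth power is integrable on $\R^3$ and on every plane. The local limit theorem for densities \cite[Theorem 19.1]{BR} thus applies to $X_k$ and to its planar projections. For every point $x$, every line $\Lambda$, all $k\ge0$ and all $r\geq1$, it gives
\begin{equation}\label{eq:up}
\PP(|X_k-x|\le r)\le \frac{Cr^3}{(1+k)^{3/2}},\qquad \PP(\dist(X_k,\Lambda)\le r)\le\frac{Cr^2}{1+k}.
\end{equation}
It also shows that for large $k$,
\begin{equation}\label{eq:low}
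X_k\text{ has density at least }ck^{-3/2}\text{ on }B(0,\sqrt k).
\end{equation}
We use Donsker's theorem and standard properties of Brownian motion \cite{IM,MP} freely.

\section{Parity and the comparison of two directions}\label{sec:parity}
\subsection{The odd writhe and the Casson invariant}
A crossing of a knotoid diagram is \textit{odd} if its two appearances in the Gauss code are separated by an odd number of labels. Adding the signs of the odd crossings gives the \textit{odd writhe} $J$. It is an invariant of the knotoid and depends only on its virtual closure \cite{Ka,GK1,GK2}.

The \textit{Casson invariant} $a_2$ of a knot is the coefficient of $z^2$ in its Conway polynomial. Changing a negative crossing to a positive one adds to $a_2$ the linking number of the link obtained by smoothing that crossing \cite{Ka2}.

From now on we put
$$f(v)=\tfrac12J(K_v)\ \text{ in the projection case},\qquad f(v)=a_2(\kappa_v)\ \text{ in the closure case}.$$
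Fix two distinct directions $v,w\in M$ and the endpoints $p,q$. Let
$$F=f(v)-f(w),\qquad Z=(p+\ell_v)\cup(p+\ell_w)\cup(q+\ell_v)\cup(q+\ell_w).$$
We give each oriented loop $\gamma$ in $\R^3\setminus Z$ an integer \textit{weight} $\omega(\gamma)$.

In the projection case let $o_v(\gamma)\in\{0,1\}$ be the parity of $\lk(\gamma,p+\ell_v)+\lk(\gamma,q+\ell_v)$, and put $\omega(\gamma)=o_v(\gamma)-o_w(\gamma)$.

In the closure case let $V_x$ be the bent line that comes in along $x+\ell_w$ and leaves along $x+\ell_v$, and put $\omega(\gamma)=\lk(\gamma,V_q)-\lk(\gamma,V_p)$.

In both cases the weight depends only on the homotopy class of $\gamma$ in $\R^3\setminus Z$, and it has the following property.
\begin{quote}
$(*)$ Suppose that a ball meets only one of the four parts of $Z$, and that $\gamma$ lies in this ball and winds once around that part. Then $\omega(\gamma)=\pm1$.
\end{quote}

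\begin{lemma}\label{lem:jump}
Consider arcs from $p$ to $q$ that meet $Z$ only at their ends. The number $F$ is unchanged by isotopies supported away from $Z$. If $C_+$ and $C_-$ are the positive and negative resolutions of a double point, and $\gamma$ is the loop at the double point, then $F(C_+)-F(C_-)=\omega(\gamma)$.
\end{lemma}
\begin{proof}
The first claim follows as in Lemma \ref{lem:walls}. For the second, recall that the sign of a resolution does not depend on the direction of projection.

In the projection case the labels between the two appearances of the crossing count each self-crossing of $\gamma$ twice, and each crossing of $\gamma$ with the rest of the diagram once. When the crossing is smoothed, the rest becomes a path from the tail to the head. Modulo $2$, the number of its crossings with $\gamma$ is the sum of the winding numbers of $\gamma$ around the tail and the head. So the crossing has parity $o_v(\gamma)$, and $J(K_v)$ jumps by $2o_v(\gamma)$. The same holds for $w$.

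In the closure case $a_2(\kappa_v)$ jumps by the linking number of $\gamma$ with the rest of $\kappa_v$. As cycles, the rest of $\kappa_v$ and the rest of $\kappa_w$ differ by $V_q-V_p$.
\end{proof}

\subsection{Exchanging steps}
Now let $C=C_n$, $p=X_0$ and $q=X_n$. Put $h=\lfloor n/4\rfloor$. Divide the first $2h$ steps into $h$ \textit{blocks} of two consecutive steps, and do the same with the last $2h$ steps.

The steps of block $i$ span a parallelogram $P_i$, and $C_n$ runs along half of $\partial P_i$. Exchanging the two steps replaces this half by the other half. It preserves the law of the walk, and it changes neither $Z$ nor any of the parallelograms. We call the block \textit{free} if $P_i\cap Z=\emptyset$.

Two non-adjacent blocks $i<j$ are \textit{linked} if $\lk(\partial P_i,\partial P_j)\ne0$. In that case the convex sets $P_i$ and $P_j$ meet, so their union is contractible. Let $\gamma_{ij}$ be a loop that follows $C_n$ from block $i$ to block $j$ and returns inside $P_i\cup P_j$.

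\begin{definition}\normalfont
A linked pair of free blocks is \textit{essential} if $\omega(\gamma_{ij})\neq0$. We write $N(v,w)$ for the largest number of pairwise disjoint essential pairs.
\end{definition}
An exchange in a free block moves $\gamma_{ij}$ by a homotopy in $\R^3\setminus Z$, so it does not change $N(v,w)$. We use the following inequality, which is the case of degree two of the statement in \cite[Theorem 1.3]{MNV}.

\begin{theorem}[Razborov and Viola \cite{RV}]\label{thm:RV}
Let $Q$ be a real multilinear polynomial of degree two in independent uniform signs $e_i$. Suppose that there are $r$ pairwise disjoint pairs $\{i,j\}$ for which the coefficient of $e_ie_j$ has absolute value at least $1$. Then $\PP(Q=0)\le Cr^{-1/16}$, with an absolute constant $C$.
\end{theorem}

\begin{lemma}\label{lem:LO}
For every $r\ge1$ we have $\PP\big(f(v)=f(w),\ N(v,w)\ge r\big)\le Cr^{-1/16}$.
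\end{lemma}
\begin{proof}
Condition on everything except the orders of the steps within the free blocks. This fixes $N(v,w)$, and the orders are independent uniform signs $e_i$. Almost surely all the resulting polygons are in general position. Let $D_iF$ be the value of $F$ at $e_i=1$ minus its value at $e_i=-1$.

Move the middle vertex of a free block $i$ along the diagonal of $P_i$. The block then sweeps $P_i$ once, and passes through the rest of the polygon at each point $x$ where the rest pierces $P_i$. By Lemma \ref{lem:jump}, for a suitable orientation of $P_i$,
$$D_iF=\sum_x \operatorname{sign}(x)\,\omega(\gamma_x).$$
Here $\operatorname{sign}(x)$ is the intersection sign, and $\gamma_x$ runs along the polygon between $x$ and block $i$ and closes up in $P_i$.

The weight $\omega(\gamma_x)$ does not depend on the signs of the free blocks between $x$ and block $i$, since their parallelograms miss $Z$. So the points $x$ on a free block $j$ contribute a function of $e_j$ alone, and all other points contribute a constant. Thus every $D_iF$ is affine, and $F$ has degree at most two.

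If $i$ and $j$ are linked, all points $x$ on block $j$ have the weight $\omega(\gamma_{ij})$. Hence
$$D_jD_iF=\pm\,\omega(\gamma_{ij})\lk(\partial P_i,\partial P_j).$$
This is the coefficient of $e_ie_j$ in $4F$, and it is a non-zero integer for an essential pair. Apply Theorem \ref{thm:RV} to $4F$.
\end{proof}

\section{Loops around an endpoint}\label{sec:loops}
\subsection{Lassos}
We first show that two nearby walks have many linked blocks. The method is the usual second moment argument for intersections of random walks.

\begin{lemma}\label{lem:two}
There is $c_0>0$ such that the following holds for all large $m$, with $s=\sqrt m$. Take two independent walks of $m$ blocks each, whose starting points are at distance at most $s$. With probability at least $c_0$ there are at least $c_0s$ disjoint linked pairs, each consisting of one block from each walk.
\end{lemma}
\begin{proof}
Let $y_i$ and $y'_j$ be the initial vertices of the blocks of the two walks. Form a bipartite graph on the indices $m/2<i,j\le m$ by joining $i$ to $j$ if the blocks are linked and $|y_i-y_j'|\le1$. Let $N$ be its number of edges and $D$ the sum of the squares of its degrees.

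Whatever the four step lengths are, two parallelograms can be hooked together at their initial corners, with these corners arbitrarily close. This configuration has linking number $\pm1$ and is stable under perturbation. The vector $y_i-y'_j$ is independent of the four steps, and by \eqref{eq:low} it has density at least $cs^{-3}$ on the unit ball. So each edge is present with probability at least $cs^{-3}$, and $\EE N\ge cs$.

Take two possible edges $ij$ and $i'j'$, and put $k=|i-i'|+|j-j'|$. If both are present, then $(y_i-y'_j)-(y_{i'}-y'_{j'})$ has length at most $2$. This vector has the law of $X_{2k}$, and it does not involve the first $\lfloor m/2\rfloor$ blocks of the first walk. Given all steps outside those blocks, $|y_i-y'_j|\le1$ has probability at most $Cs^{-3}$. So by \eqref{eq:up} both edges are present with probability at most $Cs^{-3}(1+k)^{-3/2}$. Summing over all pairs of edges, and then over the pairs with a common vertex, we get
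$$\EE N^2\le Cs\sum_{k\le m}(1+k)^{-1/2}\le Cs^2,\qquad \EE D\le Cs\sum_{k\le m}(1+k)^{-3/2}\le Cs.$$

By the Paley--Zygmund and Markov inequalities, $N\ge cs$ and $D\le Cs$ hold together with probability bounded below. If a maximal matching has $r$ edges, its $2r$ vertices meet every edge. The Cauchy--Schwarz inequality then gives $N\le\sqrt{2rD}$, so $r\ge cs$.
\end{proof}

\begin{lemma}\label{lem:lasso}
There are constants $a\ge1$ and $\alpha>0$ such that the following holds for all large $m$, with $s=\sqrt m$. Let a walk of $4m$ blocks start at a point $x$ within distance $s$ of a line $\Lambda$. With probability at least $\alpha$ the walk stays in $B(x,as)$ and has at least $c_0s$ disjoint linked pairs $i<j$ such that
$$P_i\cup P_j\subset B(x,as)\setminus\Lambda\qquad\text{and}\qquad\lk(\gamma_{ij},\Lambda)=\pm1.$$
\end{lemma}
We say that such a walk forms a \textit{lasso} around $\Lambda$.
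\begin{proof}
Choose $A\ge1$ so that a walk of $m$ blocks stays within $As$ of its start with probability at least $1-c_0/4$. Let $\Gamma$ be the circle with axis $\Lambda$ and radius $10As$ whose plane contains $x$, and let $z\in\Gamma$. Divide the walk into four stages of $m$ blocks each. We make three requirements.
\begin{enumerate}
\item The first stage stays within $s$ of the uniform motion along the segment from $x$ to $z$.
\item The third stage, translated to start at $z$, stays within $s$ of the uniform motion once around $\Gamma$.
\item The second stage read backwards and the fourth stage each stay within $As$ of their starting points, and they have $c_0s$ disjoint linked pairs.
\end{enumerate}
By Donsker's theorem and the support theorem for Brownian motion, the independent events (1) and (2) have probabilities bounded below. Condition on the steps of the first and third stages, and assume (2). Up to a common translation, the two walks in (3) are then independent walks whose starting points are at distance at most $s$. By Lemma \ref{lem:two}, (3) has conditional probability at least $c_0/2$.

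When all three hold, the third stage starts within $(A+1)s$ of $z$ and follows $\Gamma$ within $(A+2)s$. The parallelograms of the second and fourth stages lie in $B(z,6As)$. So each loop $\gamma_{ij}$ is homotopic to $\Gamma$ in the $6As$-neighborhood of $\Gamma$, which misses $\Lambda$. We can take $a=20A$.
\end{proof}

\subsection{The probability of a lasso around a given direction}
For $x\neq0$ let $\theta$ be the angle between $x$ and $v$. Put $\sigma(x)=\sin\theta$ in the projection case and $\sigma(x)=\sin(\theta/2)$ in the closure case. Then $\sigma$ vanishes exactly on $\ell_v$. A direct calculation gives $\Delta_{S^2}\log\sigma=-b$. Hence, for constants $\lambda$ and $t>0$, we have away from $\ell_v$
\begin{equation}\label{eq:laplace}
\Delta\big(|x|^\lambda\log(t\sigma)\big)=|x|^{\lambda-2}\big(\lambda(\lambda+1)\log(t\sigma)-b\big).
\end{equation}

Fix $0<\eta<1/10$. Let $\delta=e^{-L}$, where
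\begin{equation}\label{eq:range}
\eta\sqrt{\log n}\le L\le\eta^{-1}\sqrt{\log n}.
\end{equation}
Note that $\delta=n^{-o(1)}$. The estimates below are uniform in this range of $L$. Put
$$r_0=n^{\eta},\qquad r_1=n^{2\eta},\qquad r_2=n^{1/2-\eta},\qquad m(x)=\lceil4\delta^2|x|^2\rceil.$$
If $\sigma(x)\le\delta$ and $|x|\ge r_0$, then $m(x)$ is large and
$$\dist(x,\R v)\le\sqrt{m(x)}\le3\delta|x|.$$

Let $E$ be the following event. Some block starts at a point $x$ with $r_0\le|x|\le r_2$ and $\sigma(x)\le\delta$, and the $4m(x)$ blocks from $x$ on are among the first $h$ blocks and form a lasso around $\R v$.

\begin{lemma}\label{lem:oneend}
For large $n$ we have $\PP(E^c)\le\exp\big(-(\tfrac12-4\eta)\,b\log n/L\big)$.
\end{lemma}
\begin{proof}
Let $S_k=X_{2k}$. The increments of $S$ are rotation invariant. Call an increment \textit{long} if its length exceeds $n^{\eta/2}$, and note that $n^{\eta/2}\le\delta r_0/10$ for large $n$.

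Starting at the first time that $|S_k|\ge r_1$, we read the walk in \textit{moves}. From a point $x$ with $\sigma(x)>\delta$, a move is one block. From a point $x$ with $\sigma(x)\le\delta$, a move lasts for $4m(x)$ blocks or until $S$ leaves $B(x,a\sqrt{m(x)})$, whichever comes first. A move of the second kind \textit{succeeds} if it forms a lasso. We stop after a success, after a long increment, or when a move ends outside the shell $r_0\le|x|\le r_2$.

Choose a constant $G\ge6$ with $(1-\alpha/2)\log(9aG)\le\log(G/2)$. Define $\lambda>0$ by $\lambda(\lambda+1)\log(G/\delta)=b$, so that $\lambda=(1+o(1))b/L$. Put
$$U(x)=|x|^\lambda\log\Big(\frac G\delta\max\big(\sigma(x),\tfrac\delta2\big)\Big).$$
Then
$$|x|^\lambda\le|x|^\lambda\log(G/2)\le U(x)\le|x|^\lambda\log(G/\delta).$$
Record the value of $U$ after each move, but record $0$ after a success or a long increment. We claim that this gives a non-negative supermartingale.

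If $\sigma(x)>\delta$, then $\sigma>\delta/2$ on $B(x,n^{\eta/2})$. By \eqref{eq:laplace}, $U$ is superharmonic on this ball. An increment of given length is uniform on a sphere, so the claim follows from the mean value inequality.

If $\sigma(x)\le\delta$, the move succeeds with probability at least $\alpha$, by Lemma \ref{lem:lasso}. Otherwise, if no increment is long, it ends at a point $y$ with $|y-x|\le4a\delta|x|$, and so $\sigma(y)\le9a\delta$. For large $n$ the expected new value is therefore at most
$$(1-\alpha)(1+4a\delta)|x|^\lambda\log(9aG)\le|x|^\lambda\log(G/2)\le U(x).$$
This proves the claim.

Consider the event that the reading starts in $B(0,2r_1)$ and ends outside $B(0,r_2)$, with no success and no long increment. By optional stopping its probability is at most
\begin{equation}\label{eq:escape}
(2r_1/r_2)^\lambda\log(G/\delta)=\exp\big(-(\tfrac12-3\eta+o(1))\,b\log n/L\big).
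\end{equation}

We discard three further events.
\begin{enumerate}
\item One of the first $h$ increments is long. This has probability $O(1/n)$, since all positive moments are finite.
\item $S$ returns to $B(0,r_0)$ after reaching distance $r_1$. This has probability at most $r_0/r_1=n^{-\eta}$, since $\min(1,r_0/|x|)$ is superharmonic.
\item $|S_h|\le2r_2$. This has probability $O(n^{-3\eta})$, by \eqref{eq:up}.
\end{enumerate}
In the absence of long increments, $|S|\le2r_2$ until the reading stops. So outside these three events it stops before block $h$, either by a success or as in \eqref{eq:escape}. Since $\log n/L\le\eta^{-1}\sqrt{\log n}$, the negative powers of $n$ are negligible.
\end{proof}

\begin{lemma}\label{lem:pair}
If $d(v,w)>10a\delta$, then for large $n$
$$\PP\big(f(v)=f(w)\big)\le2\exp\big(-(1-8\eta)\,b\log n/L\big).$$
\end{lemma}
\begin{proof}
Let $E'$ be the event $E$ for the reversed walk $X_{n-k}-X_n$. The events $E$ and $E'$ depend on disjoint sets of steps, so they are independent. By \eqref{eq:up}, except with probability $O(n^{-2\eta})$, the point $X_n$ is at distance more than $2r_2$ from $\R v$ and from $\R w$. Assume that this is so.

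If $E$ holds, the ball containing the lasso has center $x$ and radius at most $3a\delta|x|$. It lies in $B(X_0,2r_2)$, so it misses the two parts of $Z$ through $X_n$. It lies within angle $10a\delta$ of $\ell_v$ and does not contain $X_0$, so it misses $X_0+\ell_w$. The linked pairs of the lasso are therefore free, and by $(*)$ they are essential. Hence
$$N(v,w)\ge c_0\delta r_0\ge n^{\eta/2}.$$
The same conclusion follows from $E'$. By Lemma \ref{lem:LO},
$$\PP\big(f(v)=f(w)\big)\le\PP(E^c)^2+Cn^{-2\eta}+Cn^{-\eta/32},$$
and Lemma \ref{lem:oneend} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $v$ and $w$ be uniform directions, independent of each other and of the walk. Then
$$\EE\,\sh(f)^2\le\PP\big(f(v)=f(w)\big)\le\exp\big(-(2\sqrt{2b}-o(1))\sqrt{\log n}\big).$$
\end{theorem}
\begin{proof}
Given the walk, the probability that $f(v)=f(w)$ is the sum of the squares of the shares of all values. This gives the first inequality.

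For the second, sort the pairs $(v,w)$ by the least integer $L$ in the range \eqref{eq:range} with $d(v,w)>10ae^{-L}$. The pairs with a given $L$ have measure at most $C\exp(-2L+2\eta\sqrt{\log n})$, where the last term is needed only for the smallest $L$. The pairs with no such $L$ have measure at most $C\exp(-2\eta^{-1}\sqrt{\log n})$, which is negligible. Now apply Lemma \ref{lem:pair} together with
$$2L+\frac{(1-8\eta)\,b\log n}{L}\ \ge\ 2\sqrt{2b(1-8\eta)\log n}.$$
There are $O(\sqrt{\log n})$ values of $L$, and $\eta$ can be taken arbitrarily small.
\end{proof}

\section{A connection between knotoids and cover times}\label{sec:cover}
Seen from either endpoint, the walk resembles a Brownian motion on $M$ run for time $\log n$. By Lemma \ref{lem:walls}, a hole left by both motions carries a single type. The size of the largest hole is given by the next theorem. Brownian motion on a surface has generator $\frac12\Delta$.

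\begin{theorem}[Dembo, Peres, Rosen and Zeitouni {\cite[Theorem 1.3]{DPRZ}}]\label{thm:cover}
On a closed connected smooth Riemannian surface of area $A$, let $\mathcal C_\varepsilon$ be the time that Brownian motion needs to come within $\varepsilon$ of every point. Then $\mathcal C_\varepsilon/(\log\varepsilon)^2\to2A/\pi$ almost surely as $\varepsilon\to0$.
\end{theorem}
For our surface $M$ the limit is $4/b$. We need a hole left by two independent motions, and it must lie away from the points where they end.

\begin{lemma}\label{lem:hole}
Fix $\gamma>0$. Let $T\to\infty$, and define $\varepsilon<1$ by $(4/b)(\log\varepsilon)^2=2(1+\gamma)T$. Let $\Theta$ and $\Theta'$ be independent stationary Brownian motions on $M$, run for given times $t,t'\le T$. On a larger probability space there is a random point $y\in M$ such that, uniformly in $t$ and $t'$:
\begin{enumerate}
\item with high probability both paths stay at distance at least $\varepsilon$ from $y$;
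\item for each fixed $\rho>0$, the probability that $\Theta_t$ or $\Theta'_{t'}$ is within $\rho$ of $y$ is at most $C\rho^2+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $g=\sqrt T$. Run a single stationary motion $\Xi$ for time $2T+2g$, and let $y$ be a point farthest from its path. By Theorem \ref{thm:cover} this distance is at least $\varepsilon$ with high probability.

Let $u$ be uniform on $[0,g]$ and independent of $\Xi$. Consider the parts of $\Xi$ on the intervals
$$[u,\ u+t]\qquad\text{and}\qquad[u+t+g,\ u+t+g+t'].$$
The motion mixes during the gap of length $g$. So the joint law of these parts is within $o(1)$ of the law of $(\Theta,\Theta')$ in total variation, and we may couple the two pairs to agree with high probability. This gives (1).

Given $\Xi$, the probability that $d(\Xi_{u+t},y)\le\rho$ is the fraction of $[t,t+g]$ that $\Xi$ spends within $\rho$ of $y$. This is at most the largest fraction spent in a disk of radius $2\rho$ about a point of a fixed finite $\rho$-net. By stationarity and the ergodic theorem, the mean of that largest fraction is at most $C\rho^2+o(1)$. The other endpoint is treated in the same way.
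\end{proof}

\begin{theorem}\label{thm:lower}
Let $c_1>\sqrt{2b}$. With high probability there is a connected open set of directions, blocked at neither end of $C_n$, whose area is at least $\exp(-c_1\sqrt{\log n})$.
\end{theorem}
\begin{proof}
Fix small numbers $\gamma,\beta,\rho>0$. Put $k_1=\lfloor\beta n\rfloor$ and $T=(1+\gamma)\log n$. Take $\varepsilon$ as in Lemma \ref{lem:hole}, so that
\begin{equation}\label{eq:eps}
\varepsilon^2=\exp\big(-(1+\gamma)\sqrt{2b\log n}\big).
\end{equation}
We call the steps other than the first $k_1$ and the last $k_1$ the \textit{middle} of the walk.

\smallskip
\textit{Step 1: the choice of a disk.}
Let $W$ be a Brownian motion in $\R^3$ from the origin, and let $R_1,R_2,\dots$ be independent copies of $|\xi_1|$, independent of $W$. Put $\tau_0=0$. Let $\tau_k$ be the first time after $\tau_{k-1}$ at which $W$ is at distance $R_k$ from $W_{\tau_{k-1}}$. Then $(W_{\tau_k})$ has the law of our walk. Since $\EE\tau_1=1$, we have $\tau_k/k\to1$ almost surely. For $k\le k_1$ we take $X_k=W_{\tau_k}$, and we obtain $X_{n-k}-X_n$ in the same way from an independent copy $W'$.

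For $t\ge1$ the skew product decomposition \cite[Section 7.15]{IM} gives
$$W_t=|W_t|\,\Theta_{H_t},\qquad H_t=\int_1^t|W_u|^{-2}\,du,$$
where $\Theta$ is a stationary Brownian motion on $S^2$ independent of $|W|$. By It\^o's formula, $\log|W_t|-H_t/2$ is a local martingale with quadratic variation $H_t$. Also $\log|W_t|/\log t\to1/2$ almost surely, by the law of the iterated logarithm and the Dvoretzky--Erd\H os test \cite{MP}. It follows that $H_t/\log t\to1$. So $H_{k_1}\le T$ with high probability, and likewise $H'_{k_1}\le T$.

Condition on $|W|$ and $|W'|$, and apply Lemma \ref{lem:hole} to the images of $\Theta$ and $\Theta'$ in $M$. We obtain a direction $y$, and we take the middle steps independent of everything constructed so far. Outside an event of probability $C\rho^2+o(1)$, the following hold for $W$ and for $W'$:
\begin{enumerate}
\item[(a)] for $1\le t\le k_1$ the direction of $W_t$ is at distance at least $\varepsilon$ from $y$;
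\item[(b)] the direction of $W_{k_1}$ is at distance more than $\rho$ from $y$.
\end{enumerate}
Between the times $k_1$ and $\tau_{k_1}$ the path moves by $o(\sqrt n)$ in probability, while $|W_{k_1}|$ is of order $\sqrt n$. So we may assume that (a) holds up to time $\tau_{k_1}$, and that the direction of $X_{k_1}$ is at distance at least $\rho/2$ from $y$.

Let $\mathcal D$ be the open disk of radius $\varepsilon/2$ about $y$, lifted to $S^2$ in the projection case. We now count the edges that block a direction of $\mathcal D$ at $X_0$. The same arguments apply at $X_n$. Note that a point $z$ can block a direction of $\mathcal D$ at $X_0$ only if $\dist(z,\ell_y)\le\varepsilon|z|$.

\smallskip
\textit{Step 2: the middle and the far end.}
After division by $\sqrt n$ the polygon is bounded in probability, so a blocking point must lie within $o(\sqrt n)$ of $\ell_y$. By Step 1, the distance from $X_{k_1}$ to $\ell_y$ is of order $\sqrt n$ in probability. The middle steps are independent of $y$ and $X_{k_1}$, and Brownian motion in $\R^3$ does not hit a given line at positive times. By rotation invariance and Donsker's theorem, the distance from the middle to $\ell_y$ is also of order $\sqrt n$ in probability. So, outside a further event of probability $o(1)$, the middle blocks nothing in $\mathcal D$.

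By the maximal inequality, the last $k_1$ edges lie in $B(X_{n-k_1},\beta^{1/4}\sqrt n)$, except with probability $O(\beta^{1/2})$. By \eqref{eq:up} applied to the middle steps, $X_{n-k_1}$ is at distance more than $2\beta^{1/4}\sqrt n$ from $\R y$, except with probability $O(\beta^{1/2})$. Outside these events the last $k_1$ edges block nothing in $\mathcal D$ either.

\smallskip
\textit{Step 3: the edges between $k_0$ and $k_1$.}
Put $k_0=\lceil(5/\varepsilon)^{2/(1-4\gamma)}\rceil$, so that $k_0\to\infty$ and $k_0=n^{o(1)}$. Almost surely, for all large $k$,
\begin{equation}\label{eq:as}
\tau_k\ge1,\qquad R_{k+1}\le k^\gamma,\qquad k^{1/2-\gamma}\le|W_{\tau_k}|\le k^{1/2+\gamma}.
\end{equation}
So with high probability every edge $X_kX_{k+1}$ with $k_0\le k<k_1$ lies within angle $2k^{-1/2+2\gamma}<\varepsilon/2$ of $X_k$. By (a), it blocks nothing in $\mathcal D$.

\smallskip
\textit{Step 4: the first $k_0$ edges.}
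By \eqref{eq:as}, with high probability these edges have length at most $k_0^\gamma$ and lie in $B(0,k_0^{1/2+\gamma})$. If one of them blocks a direction of $\mathcal D$, its first vertex is within
$$\varepsilon k_0^{1/2+\gamma}+k_0^\gamma=O(k_0^{3\gamma})$$
of $\R y$. Fix $O(k_0^2)$ lines through the origin whose directions form a $1/k_0$-net. For large $n$, all such vertices lie within $k_0^{4\gamma}$ of one line of this net.

For a fixed line, let $N$ be the number of $k<k_0$ with $X_k$ within $k_0^{4\gamma}$ of it. The Markov property and \eqref{eq:up} give
$$\EE N^j\le j!\,\big(Ck_0^{8\gamma}\log k_0\big)^j\qquad\text{for every }j\ge1.$$
Taking $j>4/\gamma$, we get $\PP(N>k_0^{9\gamma})=O(k_0^{-3})$. So with high probability $N\le k_0^{9\gamma}$ for all lines of the net, and at most $k_0^{9\gamma}$ of the first $k_0$ edges block a direction of $\mathcal D$.

\smallskip
Counting both ends, the blocked directions in $\mathcal D$ lie on at most $2k_0^{9\gamma}$ great circles. These cut $\mathcal D$ into $O(k_0^{18\gamma})$ pieces. One piece has area at least $c\,\varepsilon^2k_0^{-18\gamma}=\varepsilon^{2+O(\gamma)}$. By \eqref{eq:eps} this exceeds $\exp(-c_1\sqrt{\log n})$ if $\gamma$ is small. The events we have discarded have total probability $O(\rho^2+\beta^{1/2})+o(1)$, and $\rho$ and $\beta$ are arbitrary.
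\end{proof}

\section{The dominant type of a long random walk}\label{sec:main}
\begin{theorem}\label{thm:main}
Let $C_n$ be an isotropic walk with $n$ steps. The following limits hold in probability as $n\to\infty$.
\begin{enumerate}
\item If $g(v)$ is the planar knotoid $K_v$, the corresponding knotoid in $S^2$, its virtual closure, or its odd writhe, then
$$\frac{\log\sh(g)}{\sqrt{\log n}}\longrightarrow-\sqrt2.$$
\item If $g(v)$ is the knot $\kappa_v$, its Alexander, Jones or HOMFLY polynomial, or its Casson invariant, then
$$\frac{\log\sh(g)}{\sqrt{\log n}}\longrightarrow-1.$$
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is the projection case and part (2) is the closure case. In each, the limit claimed is $-\sqrt{2b}$.

Every function $g$ in the list is determined by $K_v$ or by $\kappa_v$, respectively. By Lemma \ref{lem:walls} and Theorem \ref{thm:lower}, for each $c_1>\sqrt{2b}$ we have $\sh(g)\ge\exp(-c_1\sqrt{\log n})/4\pi$ with high probability.

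Every function $g$ in the list also determines $f$, so $\sh(g)\le\sh(f)$. By Theorem \ref{thm:upper} and Markov's inequality, for each $c_1<\sqrt{2b}$ we have $\sh(f)\le\exp(-c_1\sqrt{\log n})$ with high probability.
\end{proof}

Identifying a type with its mirror images or its reverse, as tables do, multiplies the largest share by a bounded factor. So it does not affect the limits.

A curve is called \textit{weakly virtually knotted} in \cite{ATD1} if no single virtual closure takes half of the directions, while the non-classical closures together take more than half.

\begin{corollary}
With high probability $C_n$ is weakly knotted under classical closure and weakly virtually knotted under virtual closure. Moreover, for each $c_1<\sqrt2$, with high probability the directions whose virtual closure is classical have total share at most $\exp(-c_1\sqrt{\log n})$. In particular this holds for the directions that give a knot-type knotoid.
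\end{corollary}
\begin{proof}
Classical knots have odd writhe zero, so these directions have total share at most $\sh(J)$. All the claims now follow from Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}
Two independent uniform projections of $C_n$ give the same knotoid with probability $\exp(-(2\sqrt2+o(1))\sqrt{\log n})$. Two independent uniform closures give the same knot with probability $\exp(-(2+o(1))\sqrt{\log n})$.
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem \ref{thm:upper}. Each probability is at least $\EE\sh(g)^2$, so the lower bounds follow from Theorem \ref{thm:main}.
\end{proof}

Our proof uses the independence of the steps, and also the many close approaches between distant parts of the walk. It does not apply to chains with excluded volume, for which we leave the following open.
\begin{conjecture}\normalfont
For the uniform self-avoiding walk with $n$ steps on $\mathbb Z^3$, the largest share of directions taken by one knotoid tends to zero in probability.
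\end{conjecture}

\begin{thebibliography}{99}
\bibitem{ABP} O.~Adelman, K.~Burdzy, R.~Pemantle. Sets avoided by Brownian motion. {\em Ann. Probab.} {\bf 26} (1998), 429--464.

\bibitem{ATD1} K.~Alexander, A.J.~Taylor, M.R.~Dennis. Proteins analysed as virtual knots. {\em Sci. Reports} {\bf 7} (2017), 42300.

\bibitem{ATD2} K.~Alexander, A.J.~Taylor, M.R.~Dennis. Knotting and weak knotting in confined, open random walks using virtual knots. {\em J. Phys. A} {\bf 53} (2020), 045001.

\bibitem{BR} R.N.~Bhattacharya, R.~Ranga Rao. {\em Normal Approximation and Asymptotic Expansions}. Wiley, 1976.

\bibitem{DPRZ} A.~Dembo, Y.~Peres, J.~Rosen, O.~Zeitouni. Cover times for Brownian motion and random walks in two dimensions. {\em Ann. of Math.} {\bf 160} (2004), 433--464.

\bibitem{DPS} Y.~Diao, N.~Pippenger, D.W.~Sumners. On random knots. {\em J. Knot Theory Ramifications} {\bf 3} (1994), 419--429.

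\bibitem{GDBS} D.~Goundaroulis, J.~Dorier, F.~Benedetti, A.~Stasiak. Studies of global and local entanglements of individual protein chains using the concept of knotoids. {\em Sci. Reports} {\bf 7} (2017), 6309.

\bibitem{GK1} N.~G\"ug\"umc\"u, L.H.~Kauffman. New invariants of knotoids. {\em European J. Combin.} {\bf 65} (2017), 186--229.

\bibitem{GK2} N.~G\"ug\"umc\"u, L.H.~Kauffman. Parity in knotoids. arXiv:1905.04089.

\bibitem{IM} K.~It\^o, H.P.~McKean. {\em Diffusion Processes and their Sample Paths}. Springer, 1965.

\bibitem{Ka2} L.H.~Kauffman. {\em On Knots}. Ann. of Math. Studies {\bf 115}, Princeton University Press, 1987.

\bibitem{Ka} L.H.~Kauffman. A self-linking invariant of virtual knots. {\em Fund. Math.} {\bf 184} (2004), 135--158.

\bibitem{MNV} R.~Meka, O.~Nguyen, V.~Vu. Anti-concentration for polynomials of independent random variables. {\em Theory Comput.} {\bf 12} (2016), Paper 11; arXiv:1507.00829.

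\bibitem{MDS} K.~Millett, A.~Dobay, A.~Stasiak. Linear random knots and their scaling behavior. {\em Macromolecules} {\bf 38} (2005), 601--606.

\bibitem{MS} K.C.~Millett, B.M.~Sheldon. Tying down open knots: a statistical method for identifying open knots with applications to proteins. In {\em Physical and Numerical Models in Knot Theory}, Chapter 11, World Scientific, 2005.

\bibitem{MP} P.~M\"orters, Y.~Peres. {\em Brownian Motion}. Cambridge University Press, 2010.

\bibitem{PC} L.~Plunkett, K.~Chapman. Off-lattice random walks with excluded volume: a new method of generation, proof of ergodicity and numerical results. arXiv:1706.08911.

\bibitem{RV} A.~Razborov, E.~Viola. Real advantage. {\em ACM Trans. Comput. Theory} {\bf 5} (2013), Article 17.

\bibitem{Tu} V.~Turaev. Knotoids. {\em Osaka J. Math.} {\bf 49} (2012), 195--223.
\end{thebibliography}
\end{document}
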